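# Nowhere uniform continuity of Whitham-type flows in every Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+uu_x+m(D)u_x=0$ on the real line. For a class of symbols that includes the Whitham, Benjamin–Ono, intermediate long wave and fractional KdV equations, we prove that the flow map at any fixed positive time is nowhere locally uniformly continuous in $H^s(\mathbb R)$, for **every** $s\in\mathbb R$. No low-regularity well-posedness is assumed. For $s>0$ it suffices that the group velocity be $o(\xi^2)$ near a sequence of frequencies tending to infinity. This condition is also necessary when the group velocity varies moderately.

## 1. Introduction

Consider real solutions of
$$
u_t+uu_x+m(D)u_x=0,\qquad x\in\mathbb R. \tag{1.1}
$$
Throughout, $m$ is real, even and measurable, and $p(\xi)=\xi m(\xi)$ satisfies
$$
|p(\xi)|\le C\langle\xi\rangle^M\ \text{ for some integer }M\ge2,\qquad \lim_{\xi\to0}p(\xi)=p(0)=0 .
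$$
Let $H^\infty=\bigcap_nH^n$. Let $\mathcal D_T$ be the set of real $f\in H^\infty(\mathbb R)$ for which (1.1) has a solution $u\in C^1([0,T];H^\infty)$ with $u(0)=f$. This solution is unique, and we write $\Phi_tf=u(t)$.

### 1.1 Previous results

Molinet, Saut and Tzvetkov [19] showed that the flow map is not $C^2$ in any $H^s(\mathbb R)$ when the dispersion is of lower order than that of KdV. To my knowledge, the best results on the failure of uniform continuity on the line are the following.

* **General symbols.** Arnesen [2, Theorem 1.2] assumes that $m$ is locally bounded and that $|m(\xi+y)-m(\xi)|\le C|y||\xi|^{\gamma-1}$ for large $\xi$ and small $y$, where $0\le\gamma<2$. He proves non-uniform continuity on bounded sets for $s>3/2$. He also treats $0<s<r/2$, provided that $|m(\xi)|\gtrsim|\xi|^r$ with $1/2<r<2$ and that (1.1) is well-posed in $H^s$. For the Whitham equation this gives only $s>3/2$.
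* **Benjamin–Ono.** Koch and Tzvetkov [16] prove non-uniform continuity at fixed times for $s>0$, using higher conservation laws when $s\le3/2$. They note that their mechanism "becomes much less clear when $s\le0$". For lower $s$ they mention, without proof, a weaker statement about the map into $C([0,1];H^s)$. Solitary waves handle $s<-1/2$ [3], as they do for the intermediate long wave equation [6].
* **Fractional KdV,** $m=|\xi|^\alpha$. Linares, Pilod and Saut [17] treat $s=1/2-\alpha$ for $\alpha$ between $1/3$ and $1/2$. Hur [11] obtains norm inflation for $-1\le\alpha<-1/3$ and $5/6<s<1/2-\alpha$.

Well-posedness is now known at regularities that these results do not cover. It holds for Benjamin–Ono when $s>-1/2$ [15]. For $m=|\xi|^\alpha$ with $1<\alpha<2$ it holds in $L^2$ [10], and for $s>\frac34(1-\alpha)$ [1].

### 1.2 New results

Set
$$
\Gamma(\lambda)=1+\sup_{0<|y|\le1}\frac{|p(\lambda+y)-p(\lambda)|}{|y|}.
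$$
We use two hypotheses.

**(H1)** $\displaystyle\liminf_{\lambda\to\infty}\Gamma(\lambda)/\lambda^2=0$.

**(H2)** For some $\xi_0>0$ we have $m\in C^1[\xi_0,\infty)$, $m'\ne0$ there, and $C^{-1}\le m'(\xi')/m'(\xi)\le C$ whenever $\xi_0\le\xi\le\xi'\le2\xi$. Moreover,
$$
\xi^2|m'(\xi)|\to\infty\quad\text{and}\quad m'(\xi)/\xi\to0\qquad(\xi\to\infty).
$$

Hypothesis (H2) gives $p'(\xi)=o(\xi^2)$, so it implies (H1). Arnesen's hypothesis gives $\Gamma(\lambda)=O(\lambda^\gamma+\log\lambda)$, so it also implies (H1).

Hypothesis (H2) holds whenever $m$ is $C^1$ near infinity and $m'(\xi)\sim c\,\xi^{\alpha-1}$ with $c\neq0$ and $-1<\alpha<2$. This covers:

* the Whitham symbol $\sqrt{\tanh\xi/\xi}$ and its capillary version;
* the intermediate long wave symbol $\xi\coth\xi$;
* $|\xi|^\alpha$ for $\alpha\in(-1,2)\setminus\{0\}$, including Benjamin–Ono.

It also holds for $\xi^2/\log(e+\xi^2)$, which is not covered by [2] for any $s$.

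**Theorem 1.** *Assume either (H1) and $s>0$, or (H2) and $s\in\mathbb R$. Let $T>0$, $f\in\mathcal D_T$ and $\rho>0$. Then there are $f_\ell,g_\ell\in\mathcal D_T$ such that, as $\ell\to\infty$:*

1. *$\|f_\ell-g_\ell\|_{H^s}\to0$;*
2. *$\|\Phi_tf_\ell-\Phi_tf\|_{H^s}\to\rho$ and $\|\Phi_tg_\ell-\Phi_tf\|_{H^s}\to\rho$, uniformly for $t\in[0,T]$;*
3. *$\|\Phi_tf_\ell-\Phi_tg_\ell\|_{H^s}\to\sqrt2\,\rho$ for every $t\in(0,T]$.*

*In particular, for each $t\in(0,T]$, the map $\Phi_t:\mathcal D_T\to H^s$ is not uniformly continuous in the $H^s$ metric on any neighbourhood of any point.*

The solutions involved are smooth. So if $\Phi_t$ extends to an open subset of $H^s$ in which the elements of $\mathcal D_T$ are dense, the extension is uniformly continuous on no ball. This applies to the flow maps of [1, 10, 15].

Theorem 1 goes beyond the earlier results in four ways.

* It covers all $s\le0$. For Benjamin–Ono it closes the gap $-1/2\le s\le0$. For the Whitham equation it extends the range $s>3/2$ to all of $\mathbb R$.
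* It covers all $s>0$ without assuming well-posedness or a lower bound on $m$.
* It replaces the condition $\gamma<2$ by (H1).
* It holds near every smooth datum, throughout the lifespan of its solution.

The next theorem shows that the hypotheses are close to optimal.

**Theorem 2.**

*(a) Suppose that $p\in C^1[\xi_0,\infty)$ and $|p'(\xi)|\ge c\xi^2$ there, with $c,\xi_0>0$. For every integer $n\ge M$ and every $r>0$ there is $T>0$ with the following property. The set of real $f\in H^\infty$ with $\|f\|_{H^n}\le r$ lies in $\mathcal D_T$, and $\Phi_t$ is $H^n$-Lipschitz on it for $0\le t\le T$.*

*(b) Suppose that $\|(p(D)-cD)g\|_{L^\infty}\le K\|g\|_{L^\infty}$ for some $c\in\mathbb R$, $K>0$ and all $g\in H^\infty$. Then for $0<t<T$ the map $\Phi_t$ is $L^2$-Lipschitz on all of $\mathcal D_T$.*

Suppose that $p$ is $C^1$ near infinity and that $\sup_{|y|\le1}|p'(\xi+y)|\le C(1+|p'(\xi)|)$ for large $\xi$. Then either (H1) or the hypothesis of (a) holds. For such symbols, therefore, **(H1) is necessary and sufficient** for the conclusion of Theorem 1 to hold for all $s>0$.

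For $m=\langle\xi\rangle^\alpha$, part (b) applies when $\alpha=0$. It also applies when $\alpha<-1$, because $p$ is then a smooth symbol of negative order and has an integrable kernel. We obtain the following picture.

| Order of $m=\langle\xi\rangle^\alpha$ | Conclusion of Theorem 1 |
|---|---|
| $\alpha\ge2$ | false for large integers $s$ |
| $-1<\alpha<2$, $\alpha\ne0$ | true for all $s\in\mathbb R$ |
| $\alpha=0$ or $\alpha<-1$ | true for $s>0$, false for $s=0$ |
| $\alpha=-1$ | true for $s>0$; $s\le0$ is not decided here |

### 1.3 Method

We use very wide wave packets whose phases are separated by one of two known effects: transport by a small mean flow [16], or an amplitude-dependent frequency shift [7, 14].

The difficulty for $s\le0$ is that the slope $b$ of these packets tends to infinity. Classical theory then gives existence only for times of order $1/b$, and energy estimates on $[0,T]$ lose a factor $e^{Cb}$. We overcome this by constructing approximate solutions with residual $O(b^2e^{-N/2})$, where $N/b\to\infty$.

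The extra phase variable below is standard in geometric optics [12]. Analytic norms are commonly used in modulation theory (see [5]), and truncation with exponentially small error is familiar from averaging theory [20]. Nowhere uniform continuity is known for some other flows [4, 9].

## 2. Lifting to the cylinder

Fix $T>0$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write functions of $(X,\theta)\in\mathbb R\times\mathbb T$ as
$$
F=\sum_{k\in\mathbb Z}\int\widehat F(k,\eta)e^{i(k\theta+\eta X)}\,d\eta,
$$
and identify Fourier multipliers with their symbols. Let $\Pi_0,\Pi_1,\Pi_2$ be the projections onto $k=0$, $|k|=1$ and $|k|\ge2$. Put
$$
\|F\|_n=\sup_{0\le t\le T}\|F(t)\|_{H^n(\mathbb R\times\mathbb T)}.
$$

Let $0<h\le1$, and let $\Omega(k,\eta)$ be real, odd, measurable and polynomially bounded. The operator $\partial_*=\partial_\theta+h\partial_X$ has symbol $i\zeta$, where $\zeta=k+h\eta$. Define
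$$
\mathcal E(Y)=\partial_tY+i\Omega Y+\tfrac12\partial_*(Y^2).
$$

**Lemma 3 (stability).** *For each integer $n\ge3$ there is $C=C(n,T)$, independent of $h$ and $\Omega$, with the following property. Suppose that $\widetilde Y\in C^1([0,T];H^\infty)$ is real, $B\ge1$, and*
$$
\|\widetilde Y\|_{n+1}\le B,\qquad \|\mathcal E(\widetilde Y)\|_n\le\delta,\qquad \delta e^{CB}\le1 .
$$
*Then the problem $\mathcal E(Y)=0$, $Y(0)=\widetilde Y(0)$ has a unique real solution in $C^1([0,T];H^\infty)$, and $\|Y-\widetilde Y\|_n\le\delta e^{CB}$. If $Y(0)$ is independent of $\theta$, so is $Y$.*

*Proof.* The operator $i\Omega$ preserves real $H^\infty$ functions, commutes with frequency cutoffs, and is skew-symmetric in every $H^n$. It therefore drops out of all energy estimates, and the usual construction for symmetric hyperbolic equations [22, Ch. 16] applies. It gives a unique local $H^\infty$ solution, which continues as long as its $W^{1,\infty}$ norm is bounded.

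The difference $E=Y-\widetilde Y$ satisfies
$$
\partial_tE+i\Omega E+(\widetilde Y+E)\partial_*E+E\,\partial_*\widetilde Y=-\mathcal E(\widetilde Y),\qquad E(0)=0.
$$
Since $H^n\subset W^{1,\infty}$, integration by parts and the standard commutator estimate give
$$
\tfrac{d}{dt}\|E\|_{H^n}\le C_n(B+\|E\|_{H^n})\|E\|_{H^n}+\delta .
$$
As long as $\|E\|_{H^n}\le2$, Gronwall's inequality yields $\|E\|_{H^n}\le\delta Te^{3C_nBT}\le\delta e^{CB}\le1$ for a suitable $C$. By continuity, the solution and the bound extend to $[0,T]$. The last assertion follows from uniqueness. ∎

Given a frequency $\lambda\ge1$ and a width $W\ge1$, we take
$$
h=\frac1{\lambda W},\qquad \Omega(k,\eta)=p(k\lambda+\eta/W)-kp(\lambda). \tag{2.1}
$$
If $\mathcal E(Y)=0$, then
$$
u(t,x)=\lambda^{-1}Y\big(t,\;x/W,\;\lambda x-p(\lambda)t\big) \tag{2.2}
$$
solves (1.1). Indeed, the mode $(k,\eta)$ has spatial frequency $k\lambda+\eta/W$, so $\partial_t+ip(D)$ becomes $\partial_t+i\Omega$, and $\partial_x$ becomes $\lambda\partial_*$. The next lemma shows that $u\in C^1([0,T];H^\infty(\mathbb R))$ and computes its norms.

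**Lemma 4 (restriction).** *Let $s\in\mathbb R$, $n\ge|s|+1$ and $\phi\in\mathbb R$, and put $F^\sharp(x)=F(x/W,\lambda x+\phi)$. Uniformly in $\lambda,W\ge1$ and $\phi$,*
$$
\|(\Pi_0F)^\sharp\|_{H^s}\le CW^{1/2}\|\Pi_0F\|_{H^n},\qquad
\|(F-\Pi_0F)^\sharp\|_{H^s}\le CW^{1/2}\lambda^s\|F\|_{H^n}. \tag{2.3}
$$
*If $F=A(X)e^{i\theta}+\overline{A(X)}e^{-i\theta}$, then*
$$
W^{-1/2}\lambda^{-s}\|F^\sharp\|_{H^s}=\sqrt2\,\|A\|_{L^2}+o(1)\qquad(\lambda\to\infty), \tag{2.4}
$$
*uniformly in $W$, in $\phi$, and for $A$ in bounded subsets of $H^{n+1}(\mathbb R)$.*

*Proof.* The first bound follows by scaling. For $k\ne0$ we have
$$
\langle k\lambda+\eta/W\rangle^s\le C\lambda^s(|k|+|\eta|)^{|s|}.
$$
This is clear for $s\ge0$. For $s<0$ and $|\eta|\le\lambda/2$, use $|k\lambda+\eta/W|\ge\lambda/2$. For $s<0$ and $|\eta|>\lambda/2$, the left side is at most $1\le(2|\eta|/\lambda)^{|s|}$. Applying this inequality to each mode and summing in $k$ by Cauchy–Schwarz proves (2.3).

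By (2.3), the part of $A$ with $|\eta|>\lambda^{1/2}$ contributes $O(\lambda^{-1/2})$ to (2.4). For the remaining part, the two terms of $F^\sharp$ have disjoint Fourier supports, on which $\langle\xi\rangle^s=\lambda^s(1+o(1))$. Plancherel's theorem gives (2.4). ∎

## 3. Wide wave packets

Under (H2), define for large $\lambda$
$$
G=1+|m(\lambda)|+\lambda|m'(\lambda)|,\qquad \Delta=p(2\lambda)-2p(\lambda),\qquad \Lambda=|\Delta|.
$$
Since $\Delta=2\lambda(m(2\lambda)-m(\lambda))$, it has constant sign, and
$$
\Lambda\asymp\lambda^2|m'(\lambda)|\to\infty,\qquad \Lambda\le C\lambda G,\qquad G=o(\lambda^2),\qquad \sup_{[\lambda/2,3\lambda]}|p'|\le CG. \tag{3.1}
$$

**Proposition 5.** *Let $A_0(X)$ and $V_0(X)$ be fixed real multiples of Gaussians. Let $(\lambda,W,b)$ run through a sequence with $\lambda\to\infty$ and $b>0$, in one of the following regimes.*

* **(I)** *$b\to0$, $W\ge\lambda$ and $\Gamma(\lambda)/W\to0$. In this case put $\kappa=0$.*
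* **(II)** *(H2) holds, $b\to\infty$, $G/W\to0$ and $b^2/\Delta\to\kappa\in\mathbb R$.*

*Define*
$$
A(t,X)=A_0\exp\big(-it(V_0-\kappa A_0^2)\big),\qquad P_*=Ae^{i\theta}+\bar Ae^{-i\theta}.
$$
*Then for large $\lambda$ the equation $\mathcal E(Y)=0$, with the choice (2.1), has a real solution $Y\in C^1([0,T];H^\infty)$ such that, for every $n$,*
$$
\|\Pi_0Y-V_0\|_n\to0,\qquad \|b^{-1}(Y-\Pi_0Y)-P_*\|_n\to0. \tag{3.2}
$$
*In regime (II) with $V_0=0$, we also have*
$$
\|\Pi_0Y\|_n=O(hb^2). \tag{3.3}
$$

There is no smallness assumption on $T$, $\kappa$, $A_0$ or $V_0$. Constants in the proof may depend on these and on $m$, but not on $(\lambda,W,b)$.

*Proof in regime (I).* We first claim that, uniformly in $\eta$,
$$
|\Omega(k,\eta)|\le o(1)\langle\eta\rangle^{M+1}\qquad(|k|\le1). \tag{3.4}
$$
For $k=0$ and $|\eta|\le W^{1/2}$, this follows from the continuity of $p$ at $0$. For $k=0$ and $|\eta|>W^{1/2}$, we have $|\Omega|\le C\langle\eta\rangle^M\le CW^{-1/2}\langle\eta\rangle^{M+1}$. For $|k|=1$ and $|\eta|\le W$, we have $|\Omega|\le\Gamma(\lambda)|\eta|/W$. For $|k|=1$ and $|\eta|>W\ge\lambda$, we have $|\Omega|\le C\langle\eta\rangle^M\le CW^{-1}\langle\eta\rangle^{M+1}$. This proves (3.4).

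It follows that $\|\mathcal E(V_0)\|_n\to0$ for all $n$. Lemma 3 gives an exact $\theta$-independent solution $V$ with $\|V-V_0\|_n\to0$ for all $n$. Since $\partial_tP_*+\partial_\theta(V_0P_*)=0$,
$$
b^{-1}\mathcal E(V+bP_*)=i\Omega P_*+\partial_\theta\big((V-V_0)P_*\big)+h\partial_X(VP_*)+\tfrac b2\partial_*(P_*^2).
$$
The right side tends to zero in every norm $\|\cdot\|_n$. Lemma 3, with $B=O(1)$, gives an exact solution $Y$ with $\|Y-V-bP_*\|_n=o(b)$. This implies (3.2). ∎

## 4. Proof of Proposition 5 in regime (II)

Put $N=\Lambda^{3/4}$. We have $b^2=O(\Lambda)$, and $h\Lambda\le CG/W\to0$ by (3.1). Hence
$$
\frac Nb\to\infty,\qquad\text{while}\qquad \frac N\Lambda,\quad \frac b\Lambda,\quad hN,\quad hb^2\ \to0 . \tag{4.1}
$$

### 4.1 Symbol estimates

There are $c>0$ and $\varepsilon=\varepsilon(\lambda)\to0$ such that, for large $\lambda$ and all $|\eta|\le N$,
$$
|\Omega|\le\varepsilon(1+|\eta|)\qquad(|k|\le1), \tag{4.2}
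$$
$$
|\Omega|\ge c\Lambda|\zeta|\ge c\Lambda\qquad(|k|\ge2), \tag{4.3}
$$
$$
\Big|\frac{b^2\zeta}{2\Omega}-\kappa\Big|\le\varepsilon\qquad(|k|=2). \tag{4.4}
$$

To prove these, we may assume $k\ge0$. Put $y=\eta/W$. Then $|y|/\lambda\le hN\to0$ and $G|y|\le NG/W=o(\Lambda)$.

For $k=0$ and $|\eta|\le W^{1/2}$, we have $p(y)=o(1)$. Since $m$ is monotone on $[\xi_0,\infty)$, we also have $|p(y)|\le C+CG|y|$. For $|\eta|>W^{1/2}$ this is at most $C(W^{-1/2}+G/W)|\eta|$. For $k=1$, (3.1) gives $|\Omega|\le CG|\eta|/W$. This proves (4.2).

For $k\ge2$ we have $\zeta\ge3/2$ and
$$
\Omega=\lambda\zeta\big(m(\lambda\zeta)-m(\lambda)\big)+y\,m(\lambda).
$$
By monotonicity and (H2),
$$
|m(\lambda\zeta)-m(\lambda)|\ge|m(3\lambda/2)-m(\lambda)|\gtrsim\Lambda/\lambda .
$$
Since $y\,m(\lambda)=o(\Lambda)$, (4.3) follows.

For $k=2$ we have $\Omega=\Delta+O(G|y|)=\Delta(1+o(1))$ and $\zeta=2+o(1)$. This gives (4.4).

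### 4.2 An algebra of power series in time

Let $\sigma=eT+1$ and, with $0^0=1$, define
$$
w_j(\eta)=\max_{0\le r\le\sigma}r^je^{(\sigma-r)|\eta|}\qquad(j\ge0).
$$
Let $\mathfrak A$ be the real Banach space of series
$$
F=\sum_{j\ge0}\sum_{k\in\mathbb Z}t^jF_{j,k}(X)e^{ik\theta},\qquad F_{j,-k}=\overline{F_{j,k}},
$$
with finite norm
$$
\|F\|=\sum_{j,k}e^{|k|}\Big(\|w_j\widehat F_{j,k}\|_{L^1}+\|w_j\widehat F_{j,k}\|_{L^2}\Big).
$$
We use the following notation.

* $\mathfrak A_d$ is the subspace on which $F_{j,k}=0$ for $j<d$.
* $I=\int_0^t$ acts term by term.
* $J_N$ is the projection onto $\{(j,k,\eta):j+|k|+|\eta|\le N\}$.

The projections $J_N$ and $\Pi_i$ have norm at most one. By dominated convergence, $J_NF\to F$ for each fixed $F\in\mathfrak A$.

**Lemma 6.** *The following estimates hold.*

1. *$\|F_1F_2\|\le\|F_1\|\|F_2\|$ and $\|tF\|\le\sigma\|F\|$.*
2. *$I$ maps $\mathfrak A_d$ to $\mathfrak A_{d+1}$ with norm at most $\sigma/(d+1)$.*
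3. *If a multiplier satisfies $|a(k,\eta)|\le1+|\eta|$, then $\|IaF\|\le(\sigma+1)\|F\|$.*
4. *$\|\partial_tJ_NF\|\le eN\|F\|$.*
5. *$\|F\|_n\le C_n\|F\|$ and $\|(1-J_N)F\|_n\le C_ne^{-N/2}\|F\|$.*

*Proof.* The definition gives $w_{j+j'}(\eta+\eta')\le w_j(\eta)w_{j'}(\eta')$. Young's inequality then gives the product estimate.

For $\eta\ne0$, the maximum defining $w_j$ is attained at $r_j=\min(\sigma,j/|\eta|)$. Since $0\le r_j-r_{j-1}\le1/|\eta|$, we get
$$
e^{-1}r_jw_{j-1}\le w_j\le r_jw_{j-1}\qquad(j\ge1).
$$
The upper bound reads $w_j/j\le\min(\sigma/j,1/|\eta|)\,w_{j-1}$. This gives (2), (3) and the bound for $tF$. The lower bound gives $jw_{j-1}\le e\max(j/\sigma,|\eta|)\,w_j$, and hence (4).

Taking $r=eT$ in the definition of $w_j$ shows that
$$
t^je^{j+|k|+|\eta|}\le e^{|k|}w_j(\eta)\qquad(0\le t\le T).
$$
This gives (5). ∎

By (5), elements of $\mathfrak A$ are smooth functions of $(X,\theta)$ for $t\in[0,T]$, and their product in $\mathfrak A$ is the pointwise product.

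### 4.3 A truncated system

Write $J=J_N$ and $P_0=P_*(0)$. For $Z\in\mathfrak A$ put
$$
V=\Pi_0Z,\qquad P=\Pi_1Z,\qquad Q=\Pi_2Z,\qquad U=V+Q,\qquad \widetilde Y=bP+U .
$$
We seek $Z\in J\mathfrak A$ satisfying
$$
\begin{aligned}
V&=JV_0-JI\Big[i\Omega V+\tfrac12\partial_*\Pi_0(\widetilde Y^2)\Big],\\
P&=JP_0-JI\Big[i\Omega P+\tfrac1{2b}\partial_*\Pi_1(\widetilde Y^2)\Big],\\
Q&=\frac i\Omega\,\partial_tQ-\frac{\zeta}{2\Omega}\,J\Pi_2(\widetilde Y^2).
\end{aligned} \tag{4.5}
$$
This is a truncation of $\mathcal E(\widetilde Y)=0$. For the higher harmonics $Q$ we invert $\Omega$ instead of $\partial_t$, and we prescribe no initial value.

We have $\widetilde Y^2=b^2P^2+2bPU+U^2$ and $\Pi_1(P^2)=0$. So (4.5) takes the form
$$
Z=J\mathcal G(Z)+\mathcal R(Z),
$$
where
$$
\mathcal G(Z)=V_0+P_0+\mathcal B(Z),\qquad \mathcal B(Z)=-I\partial_\theta\Pi_1(PU)-\kappa\,\Pi_2(P^2),
$$
and $\mathcal R=\mathcal R_0+\mathcal R_1+\mathcal R_2$ is given by
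$$
\begin{aligned}
\mathcal R_0&=-JI\Big[i\Omega V+\tfrac h2\partial_X\Pi_0(\widetilde Y^2)\Big],\\
\mathcal R_1&=-JI\Big[i\Omega P+h\partial_X\Pi_1(PU)+\tfrac1{2b}\partial_*\Pi_1(U^2)\Big],\\
\mathcal R_2&=\frac i\Omega\partial_tQ+\Big(\kappa-\frac{b^2\zeta}{2\Omega}\Big)J\Pi_2(P^2)-\frac\zeta{2\Omega}J\Pi_2(2bPU+U^2).
\end{aligned}
$$

The map $\mathcal B$ is a bounded quadratic map on $\mathfrak A$, independent of $\lambda$. Each $\mathcal R_i$ is the sum of a linear and a quadratic map on $J\mathfrak A$. Note that $\Pi_2(P^2)$ contains only the modes $k=\pm2$. By Lemma 6 and (4.2)–(4.4), the corresponding linear and bilinear operator norms for $\mathcal R_0$, $\mathcal R_1$ and $\mathcal R_2$ are at most
$$
C(\varepsilon+hb^2),\qquad C(\varepsilon+h+b^{-1}),\qquad C(N/\Lambda+\varepsilon+b/\Lambda),
$$
respectively. By (4.1), it follows that
$$
\mathcal R\ \text{and its Lipschitz constant are }o(1)\text{ on }\{Z\in J\mathfrak A:\|Z\|\le r\},\text{ for each fixed }r. \tag{4.6}
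$$

### 4.4 Solving the truncated system

Define
$$
Z_*=V_0+P_*+Q_*,\qquad Q_*=-\kappa\,\Pi_2(P_*^2),\qquad U_*=V_0+Q_* .
$$
Gaussians belong to $\mathfrak A$. By Lemma 6(1), the exponential series for $A$ converges in the complexification of $\mathfrak A$. Hence $Z_*\in\mathfrak A$.

The coefficient of $e^{i\theta}$ in $P_*U_*$ is $(V_0-\kappa|A|^2)A$, and $\partial_tA=-i(V_0-\kappa|A|^2)A$. Therefore $\mathcal G(Z_*)=Z_*$.

Let $\mathcal M=J\mathcal G'(Z_*)$. We claim that $1-\mathcal M$ is invertible on $\mathfrak A$, with inverse bounded uniformly in $N$. Write $\mathcal M=\mathcal M_1+\mathcal M_2$, where
$$
\mathcal M_1E=-JI\partial_\theta\Pi_1\big(U_*\,\Pi_1E+P_*\,(\Pi_0+\Pi_2)E\big),\qquad
\mathcal M_2E=-2\kappa J\Pi_2(P_*\,\Pi_1E).
$$
The operator $\mathcal M_1$ maps $\mathfrak A_d$ to $\mathfrak A_{d+1}$ with norm at most $C/(d+1)$. The operator $\mathcal M_2$ has norm at most $C$ and preserves each $\mathfrak A_d$. Also $\mathcal M_2^2=0$, because $\Pi_1\Pi_2=0$.

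Thus $\mathcal M^2$ maps $\mathfrak A_d$ to $\mathfrak A_{d+1}$ with norm at most $C/(d+1)$. Consequently $\|\mathcal M^{2d}\|\le C^d/d!$, and the Neumann series proves the claim.

Now consider the equation $Z=J\mathcal G(Z)+\mathcal R(JZ)$ in $\mathfrak A$. Any solution lies in $J\mathfrak A$ and solves (4.5). With $Z=Z_*+E$, the equation becomes
$$
E=(1-\mathcal M)^{-1}\Big[(J-1)Z_*+J\mathcal B(E)+\mathcal R\big(J(Z_*+E)\big)\Big].
$$
By (4.6) and $JZ_*\to Z_*$, the right side is $o(1)$ at $E=0$. Its Lipschitz constant on $\{\|E\|\le r\}$ is at most $Cr+o(1)$. For a small fixed $r$ and large $\lambda$, it is therefore a contraction of this ball with constant at most $1/2$. We obtain a solution of (4.5) with
$$
\|Z-Z_*\|\to0. \tag{4.7}
$$

### 4.5 The exact solution

The function $\widetilde Y=V+bP+Q$ is a polynomial in $t$ with coefficients in $H^\infty$, and $\|\widetilde Y\|\le Cb$. Since $\partial_tJ_NI=J_{N-1}$, the system (4.5) gives
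$$
\mathcal E(\widetilde Y)=(1-J_{N-1})\,i\Omega(V+bP)
+\tfrac12\partial_*\Big[(1-J_{N-1})(\Pi_0+\Pi_1)+(1-J_N)\Pi_2\Big](\widetilde Y^2).
$$
By (4.2), the operator $\Omega$ in the first term costs at most one Sobolev derivative. The same is true of $\partial_*$. Lemma 6(5) therefore yields
$$
\|\mathcal E(\widetilde Y)\|_n\le C_nb^2e^{-N/2},\qquad \|\widetilde Y\|_{n+1}\le C_nb .
$$
Since $N/b\to\infty$, Lemma 3 applies for large $\lambda$. It gives an exact solution $Y$ on $[0,T]$ with $Y(0)=\widetilde Y(0)$ and, for every $n\ge3$,
$$
\|Y-\widetilde Y\|_n\le C_nb^2e^{C_nb-N/2}\to0 .
$$
Together with (4.7) and $b\to\infty$, this proves (3.2).

Finally, suppose that $V_0=0$. Then $\Pi_0Y(0)=0$ and
$$
(\partial_t+i\Omega)\Pi_0Y=-\tfrac h2\partial_X\Pi_0(Y^2).
$$
Duhamel's formula gives $\|\Pi_0Y\|_n\le Ch\|Y\|_{n+1}^2=O(hb^2)$ for $n\ge3$. This is (3.3). ∎

## 5. Proof of Theorem 1

### Step 1: the case $f=0$

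Let $\varphi$ be the positive multiple of $e^{-X^2}$ with $\sqrt2\,\|\varphi\|_{L^2}=\rho$. Fix an integer $\ell\ge1$. We apply Proposition 5 to two pairs $(A_0,V_0)$ with the same parameters $(\lambda,W,b)$, always normalized by
$$
b\,\lambda^{s-1}W^{1/2}=1. \tag{5.1}
$$
When $s\le0$, hypothesis (H2) is in force, and we put $\beta(\lambda)=\lambda^s\Lambda^{1/2}$. There are three cases.

**Case 1: $s>0$.** By (H1), choose $\lambda\to\infty$ with $\Gamma(\lambda)/\lambda^2\to0$. Choose $R=R(\lambda)\to\infty$ so slowly that
$$
R^2\Gamma(\lambda)/\lambda^2\to0,\qquad R^2\le\lambda,\qquad R\lambda^{-s}\to0 .
$$
Set
$$
W=\lambda^2/R^2,\qquad b=R\lambda^{-s}. \tag{5.2}
$$
This is regime (I). Use the pairs $(\varphi,0)$ and $(\varphi,\ell\varphi^2)$.

**Case 2: $s\le0$ and $\limsup_{\lambda\to\infty}\beta=\infty$.** Choose $\lambda\to\infty$ with $\beta\to\infty$. Choose $R\to\infty$ so slowly that $R/\beta\to0$ and $R^2G/\lambda^2\to0$. Define $W$ and $b$ by (5.2). Then
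$$
b\ge R\to\infty,\qquad G/W\to0,\qquad b^2/\Lambda=R^2/\beta^2\to0 .
$$
This is regime (II) with $\kappa=0$. Use the same pairs as in Case 1.

**Case 3: $s\le0$ and $\beta$ is bounded as $\lambda\to\infty$.** Set
$$
b=\ell\Lambda^{1/2},\qquad W=\lambda^2/(\ell\beta)^2 .
$$
Then $b\to\infty$ and $G/W\to0$ by (3.1). This is regime (II) with $\kappa=\pm\ell^2$, the sign being that of $\Delta$. Use the pairs $(\varphi,0)$ and $((1+\ell^{-1})\varphi,0)$.

In each case let $Y^1,Y^2$ be the resulting solutions and $A^1,A^2$ their limiting amplitudes. Let $u^1,u^2$ be the solutions of (1.1) given by (2.2). In all three cases
$$
|A^1|=\varphi,\qquad A^2=(1+\delta)e^{it\omega\varphi^2}A^1,\qquad 0\le\delta\le\ell^{-1},\qquad |\omega|\ge\ell .
$$
Indeed, $(\delta,\omega)=(0,-\ell)$ in Cases 1 and 2, and $(\delta,\omega)=(\ell^{-1},\pm(2\ell+1))$ in Case 3.

We check that the zero modes are negligible. By (2.3), the contribution of $\Pi_0Y^i$ to $u^i$ has $H^s$ norm at most $C\lambda^{-1}W^{1/2}\|\Pi_0Y^i\|_n$. In Cases 1 and 2 this is $O(1/R)$, by (3.2). In Case 3, by (3.3) and (3.1), it is
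$$
O(\lambda^{-1}W^{1/2}hb^2)=O(\ell^3\beta\Lambda\lambda^{-3})=o(1).
$$

For the nonzero modes we use (3.2), Lemma 4 and (5.1). As $\lambda\to\infty$ with $\ell$ fixed, we obtain, uniformly on $[0,T]$,
$$
\|u^1(t)\|_{H^s}\to\rho,\qquad \|u^2(t)\|_{H^s}\to(1+\delta)\rho,
$$
$$
\|u^1(t)-u^2(t)\|_{H^s}\to\sqrt2\,\big\|\varphi\big(1-(1+\delta)e^{it\omega\varphi^2}\big)\big\|_{L^2}.
$$
For each $\ell$, fix $\lambda$ so large that the errors in these three limits are at most $1/\ell$. Call the resulting solutions $u^1_\ell$ and $u^2_\ell$. Then $\|u^i_\ell(t)\|_{H^s}\to\rho$ uniformly in $t$, and
$$
\|u^1_\ell(t)-u^2_\ell(t)\|_{H^s}^2=2\rho^2-4\int\varphi^2\cos(t\omega\varphi^2)\,dX+O(1/\ell).
$$
At $t=0$ the right side tends to $0$. For $t>0$, substitute $z=\varphi^2(X)$ on each half-line. The Riemann–Lebesgue lemma shows that the integral tends to zero, so the right side tends to $2\rho^2$. This proves Theorem 1 for $f=0$.

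### Step 2: general $f$

Let $v(t)=\Phi_tf$, and let $u\in C^1([0,T];H^\infty)$ be any other solution of (1.1). Put $u_y(t,x)=u(t,x-y)$. The residual of $v+u_y$ in (1.1) is $\partial_x(vu_y)$.

Fix an integer $n\ge\max(3,s)$. Then
$$
\sup_{0\le t\le T}\|v(t)u_y(t)\|_{H^{n+1}}\to0\qquad(y\to\infty).
$$
For fixed $t$ this follows from the density of $C_c^\infty$ in the algebra $H^{n+1}(\mathbb R)$. The convergence is uniform because both trajectories are compact in $H^{n+1}$.

Apply Lemma 3 to $\theta$-independent functions, with $h=1$ and $\Omega(k,\eta)=p(\eta)$. The bound $B$ is independent of $y$. Hence $f+u_y(0)\in\mathcal D_T$ for large $y$, and
$$
\sup_{0\le t\le T}\big\|\Phi_t\big(f+u_y(0)\big)-v(t)-u_y(t)\big\|_{H^n}\to0\qquad(y\to\infty).
$$
Choose $y_\ell$ so that this error is at most $1/\ell$ for both $u=u^1_\ell$ and $u=u^2_\ell$. By Step 1 and the translation invariance of the $H^s$ norm,
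$$
f_\ell=f+u^1_\ell(0,\cdot-y_\ell),\qquad g_\ell=f+u^2_\ell(0,\cdot-y_\ell)
$$
satisfy assertions 1–3. ∎

## 6. Proof of Theorem 2

### Part (a)

We follow the local smoothing method of Kenig, Ponce and Vega [13]. The usual energy estimate gives $H^\infty$ solutions on an interval $[0,T]$, with $T\le1$ depending only on $r$ and $n$. Define
$$
[u]_T=\|u(0)\|_{H^n}+\|(\partial_t+ip(D))u\|_{L^1_TH^n}.
$$
Then $\|u\|_{L^\infty_TH^n}\le[u]_T$. Since $n\ge M$,
$$
\|u\|_{L^2_xL^\infty_T}\le\|u(0)\|_{L^2}+\|u_t\|_{L^1_TL^2_x}\le C[u]_T .
$$

We also have
$$
\|\partial_xe^{-itp(D)}g\|_{L^\infty_xL^2_T}\le C\|g\|_{L^2}.
$$
On $|\xi|\le\xi_0$ this follows from Cauchy–Schwarz. On each half-line $\pm\xi\ge\xi_0$, substitute $\tau=p(\xi)$, apply Plancherel's theorem in $t$, and use $\xi^2/|p'(\xi)|\le1/c$. Duhamel's formula and Minkowski's inequality now give $\|\partial_x^{n+1}u\|_{L^\infty_xL^2_T}\le C[u]_T$.

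Expand the derivatives of a product $uv$ by the Leibniz rule. The top-order terms satisfy
$$
\|u\,\partial_x^{n+1}v\|_{L^2_TL^2_x}\le\|u\|_{L^2_xL^\infty_T}\|\partial_x^{n+1}v\|_{L^\infty_xL^2_T},
$$
and symmetrically in $u$ and $v$. The other terms are controlled by Sobolev embedding. Thus
$$
\|\partial_x(uv)\|_{L^1_TH^n}\le CT^{1/2}[u]_T[v]_T .
$$

For a solution with $\|u(0)\|_{H^n}\le r$, this gives $[u]_T\le r+CT^{1/2}[u]_T^2$. By continuity in $T$, we get $[u]_T\le2r$ when $T$ is small in terms of $r$. For two such solutions,
$$
[u-v]_T\le\|u(0)-v(0)\|_{H^n}+CrT^{1/2}[u-v]_T .
$$
Decreasing $T$ proves (a). ∎

### Part (b)

We use the differential inequalities of Seliger [21] and Constantin–Escher [8]. Fix $0<t_1<T$, and let $u$ be a nonzero smooth solution on $[0,T]$. The functions
$$
\mu(t)=-\min_xu_x,\qquad \nu(t)=\max_xu_x
$$
are positive and Lipschitz. At almost every $t$, their derivatives equal $-u_{xt}$ and $u_{xt}$ at the respective extremal points, where $u_{xx}=0$. Differentiating (1.1) in $x$ therefore gives
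$$
\mu'\ge\mu^2-K(\mu+\nu),\qquad \nu'\le-\nu^2+K(\mu+\nu)\qquad\text{a.e.} \tag{6.1}
$$

Suppose that $\mu>4K$ and $\mu^2>4K\nu$ at some time $t<T$. As long as these two inequalities hold, (6.1) gives
$$
\mu'\ge\mu^2/2,\qquad (\mu^2-4K\nu)'\ge\mu^3-2K\mu^2>0 .
$$
So they persist up to time $T$. Integrating $(1/\mu)'\le-1/2$ then gives $\mu(t)<2/(T-t)$. In every case, therefore,
$$
\mu\le C_1+2\sqrt{K\nu}\quad\text{on }[0,t_1],\qquad C_1=\max\big(4K,\,2/(T-t_1)\big).
$$

Inserting this into (6.1) gives $\nu'\le-\frac12(\nu^2-C_2^2)$ on $[0,t_1]$, with $C_2=C_2(K,C_1)>0$. By comparison, $\nu\le C_2+2/t$. Hence $\mu\le C(1+t^{-1/2})$, and $\int_0^{t_1}\mu\,dt$ is bounded independently of $u$. The same bound is trivial for $u=0$.

For two solutions $u,v$ on $[0,T]$, with corresponding functions $\mu_u,\mu_v$,
$$
\frac d{dt}\|u-v\|_{L^2}^2=-\frac12\int(u+v)_x(u-v)^2\,dx\le\frac{\mu_u+\mu_v}2\,\|u-v\|_{L^2}^2 .
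$$
Gronwall's inequality proves (b). ∎
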